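\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Nil}{\Gamma\backslash G}
\newcommand{\p}{\mathbf p}
\newcommand{\PP}{\mathbf P}
\newcommand{\bchi}{\boldsymbol\chi}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title[M\"obius disjointness with a power saving]
{M\"obius disjointness with a power saving for skew products on a torus and a nilmanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Nil$ be any nilmanifold and $T$ a smooth skew product on $\T^d\times\Nil$ over an arbitrary rotation. We prove that the M\"obius function is disjoint from the orbits $T^{P(n)}x$, for every integer polynomial $P$, with a power saving and in every interval $(X,X+H]$ with $X^{3/5+\varepsilon}\le H\le X$. One input is the recent zero-free half-plane for Dirichlet $L$-functions.
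\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Write $\mu$ for the M\"obius function, and let $T$ be a continuous self-map of a compact metric space. If $T$ has zero entropy, Sarnak's conjecture \cite{Sar} predicts that
\begin{equation}\label{1.Sarnak}
\sum_{n\le N}\mu(n)f(T^nx)=o(N)
\end{equation}
for all points $x$ and all continuous $f$. For a given flow one may ask for three things that the conjecture does not offer: a rate, cancellation in every short interval, and polynomial times $T^{P(n)}$, as proposed by Eisner \cite{Eis}.

On $\T^2$, the skew products $(x,y)\mapsto(x+\alpha,y+h(x))$ were treated for analytic $h$ by Liu and Sarnak \cite{LS} and Wang \cite{Wan}. The regularity needed for \eqref{1.Sarnak} was then lowered to $C^\infty$ in \cite{HWY}, to $C^{2+\varepsilon}$ in \cite{KLR1}, and to $C^{1+\varepsilon}$ in \cite{dF}. He, Liu and Ma \cite{HLM} handle a related flow in intervals of length $X^{5/8+\varepsilon}$, under Diophantine conditions on $\alpha$. Kanigowski, Lema\'nczyk and Radziwi\l\l\ \cite{KLR2} showed that disjointness along the squares can fail for continuous $h$.

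For nilsystems all three refinements are known. Green and Tao \cite{GTb} saved any power of $\log N$. Matom\"aki, Shao, Tao and Ter\"av\"ainen \cite{MSTT} did so in intervals of length $X^{5/8+\varepsilon}$, and Matom\"aki, Pandey, Pliego, Ter\"av\"ainen and Wang \cite{MPPTW} reached $X^{3/5+\varepsilon}$.

\medskip

Let $G$ be a connected, simply connected nilpotent Lie group with a lattice $\Gamma$. Both of the above classes are contained in the class of skew products
\begin{equation}\label{1.T}
T\colon(t,\Gamma g)\mapsto(t+\alpha,\Gamma g\varphi(t))
\end{equation}
on $\T^d\times\Nil$, where $\alpha\in\R^d$ and $\varphi\colon\T^d\to G$. Huang, Liu and Wang \cite{HLW} proved \eqref{1.Sarnak} when $d=1$, $G$ is the Heisenberg group, and $\varphi$ is a $C^\infty$ map whose two horizontal entries are equal and have mean zero. They asked about general $\varphi$ and about nilmanifolds of higher dimension. In the Heisenberg case, the equality of the entries was relaxed by Ma and Wu \cite{MW} and removed by Lau and Ma, and the smoothness was lowered by He and Wang and by Lau and Ma; see the account in \cite[\S1.3]{HLM}. Our main result gives all three refinements for every smooth map \eqref{1.T}.

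\begin{THM}\label{1.MT}
Let $\Nil$ be a nilmanifold, $d,k\ge1$ and $\varepsilon>0$. There are $c>0$ and $r\in\mathbb N$, depending only on these data, with the following property. Let $T$ be given by \eqref{1.T}, with $\alpha$ arbitrary and $\varphi$ of class $C^r$, and let $P\in\Z[n]$ have degree at most $k$. Then, for any point $x$, any Lipschitz function $f$ on $\T^d\times\Nil$, and $X^{3/5+\varepsilon}\le H\le X$,
\begin{equation}\label{1.Main}
\sum_{X<n\le X+H}\mu(n)f(T^{P(n)}x)\ll\|f\|_{\rm Lip}\,HX^{-c}.
\end{equation}
The implied constant is independent of $\alpha$, $x$ and $f$. It is also independent of $\varphi$ and $P$, provided that $\|\log\varphi\|_{C^r}$ and the absolute values of the coefficients of $P$ are at most $X$.
\end{THM}

In particular the sum over $n\le N$ is $O(N^{1-c})$, and the sum in \eqref{1.Main} is $o(H)$ for every continuous $f$. This contains the main theorem of \cite{HLW} and answers both questions raised there. The range of $H$ is the one obtained in \cite{MPPTW} for constant $\varphi$. We can also treat several orbits at once, and fractional powers.

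\begin{THM}\label{1.MT2}
For $1\le j\le k$ let $T_j$ be a $C^\infty$ skew product \eqref{1.T}, $f_j$ a Lipschitz function and $x_j$ a point. Let $m_j(n)$ be an integer polynomial, or $\lfloor n^{\gamma_j}\rfloor$ with $\gamma_j>1$. For every $\varepsilon>0$ there is $c>0$ such that, for $X^{3/5+\varepsilon}\le H\le X$,
\[
\sum_{X<n\le X+H}\mu(n)\prod_{j=1}^kf_j(T_j^{m_j(n)}x_j)\ll HX^{-c}.
\]
\end{THM}

Both theorems rely on the recent preprint \cite{OAI}, which proves that no Dirichlet $L$-function vanishes in $\operatorname{Re}s>7/8$. It enters only through Lemma \ref{3.QRH}. An input of this strength is unavoidable: for rational rotations, Theorem \ref{1.MT} itself implies a zero-free half-plane common to all these $L$-functions.

We outline the proof. After a tiny change of $\alpha$, the orbit can be written as $\Gamma g(n,\p(n)\bmod1)$, where $\p$ is a polynomial and $g$ is a smooth map whose size is a large power of $X$. This is done in Section 6. Section 5, the core of the paper, estimates the M\"obius sum for every such $g$ by induction on dimension. The difficulty is that $g$ is polynomial only on very small sets, and of a degree too high for the known savings for nilsequences to pay for the localization. We get around this by separating the horizontal characters of $G$ along which $g$ is polynomial from the others. Along the others, a Taylor coefficient of high order is large enough to force oscillation, yet too small to be affected by reduction modulo $1$. Section 2 contains the equidistribution theory, Section 3 the base of the induction, and Section 4 the two-dimensional progressions on which the oscillation is detected.

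Two limitations should be noted. We do not compute $c$ or $r$, so Theorem \ref{1.MT} does not contain the results for low regularity quoted above. Also, one expects the theorem to hold for $H\ge X^\varepsilon$, but this is open even for constant $f$.

\medskip
\noindent\textbf{Notations.} We put $e(x)=e^{2\pi ix}$ and $[L]=\Z\cap[1,L]$. The distance from $x$ to the integer lattice is $\|x\|$, and $\E$ denotes an average. Lipschitz norms include the supremum norm. The symbols $O$, $\ll$, $\asymp$ have their usual meaning.

\section{Polynomial sequences on nilmanifolds}

We shall argue by contradiction along a sequence of integers $X=X_i\to\infty$. Fix a non-principal ultrafilter on the indices. Every object may depend on $i$ unless it is called \emph{fixed}. A statement holds if it holds on a set in the ultrafilter, and limits are taken along the ultrafilter. Implied constants, dimensions, degrees of polynomials, and positive constants named $c,c_j,C,C_j$ are fixed.

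A number $z$ is \emph{moderate} if $|z|\le X^C$ for some $C$, \emph{tame} if $|z|\le X^c$ for every $c$, and \emph{small} if $|z|\le X^{-c}$ for some $c$. Thus $z$ is not small exactly when $1/z$ is tame. We write $A\lesssim B$ if $A/B$ is tame. A \emph{length} is an integer $L$ with $X^c\le L\le X$ for some $c$.

Estimates are automatically uniform in all parameters that may depend on $i$, since we can take the worst choice for each $i$. We also use the following principle.
\begin{quote}
(U) If a quantity is small whenever certain parameters are tame, then for some $c$ it is at most $X^{-c}$ whenever these parameters are at most $X^c$.
\end{quote}
Indeed, otherwise a diagonal argument gives violations with exponents tending to $0$.

For a polynomial $\PP(u)=\sum_j\PP_ju^j$ from $\Z^m$ to $\R^D$ define the \emph{height}
\[
\hgt_L(\PP)=\min_{0\ne\xi\in\Z^D}\max\Big(|\xi|,\ \max_{j\ne0}L^{|j|}\|\xi\cdot\PP_j\|\Big),
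\]
which is infinite if $D=0$. We call $\PP$ \emph{major} at length $L$ if its height is tame, and \emph{minor} otherwise. So $\PP$ is major when, for some tame $\xi\neq0$,
\begin{equation}\label{2.major}
\xi\cdot\PP(u)=N(u)+s(u/L),
\end{equation}
where $N$ has integer coefficients and $s$ has tame coefficients. This property is unaffected by changing $L$ by a tame factor, and by integer substitutions $u\mapsto u_0+qu$ with $u_0\ll L$ and $q\geq 1$ tame. On an interval $(X,X+H]$ these terms refer to $\PP(X+u)$ at length $H$.

\begin{LEM}\label{2.Vin}
Let $\phi=\sum\phi_ju^j$ be a real polynomial in one variable, $L$ a length and $\kappa$ small. If $\|\phi(u)\|\le\kappa$ for a proportion of $u\in[L]$ that is not small, then there is a tame integer $r\ge1$ with $\|r\phi_j\|\lesssim\kappa L^{-j}$ for all $j\ge0$.
\end{LEM}

For $j\ge1$ this is \cite[Lemma 4.5]{GTa}. The case $j=0$ follows by evaluating at one of the given $u$.

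A nilmanifold $\Nil$ is \emph{tame} if it has a Mal'cev basis, adapted to the lower central series $G=G_1\supset G_2\supset\cdots$, whose structure constants have tame numerators and denominators. We use the left-invariant version of the metric of \cite{GTa}. The words tame, moderate, rational and polynomial, applied to elements of $G$ or maps into $G$, refer to the coordinates of the logarithm. A \emph{tame subgroup} is a connected subgroup whose Lie algebra is spanned by tame integer vectors. Let $\pi_G\colon G\to G/G_2=\R^D$ be the projection, with $\pi_G(\Gamma)=\Z^D$. The \emph{horizontal characters} are the maps $\chi=\xi\cdot\pi_G$ with $\xi\in\Z^D$, and $|\chi|=|\xi|$.

We use freely the polynomial bounds of \cite[Appendix A]{GTa}. In our language they say that products, quotients by $G_j$, and tame subgroups give tame nilmanifolds, also after conjugating $\Gamma$ by a rational element of tame size and denominator. The inclusions, and right translations by tame elements, have tame Lipschitz constants. The next lemma is a form of the factorization theorem of Green and Tao.

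\begin{LEM}\label{2.Fact}
Let $\Nil$ be tame, $h\colon\Z^m\to G$ a polynomial and $L$ a length.

{\rm(i)} There are a tame subgroup $G'$ and a factorization into polynomials
\begin{equation}\label{2.fact}
h(u)=\gamma(u)h'(u)\sigma(u/L),
\end{equation}
in which $\gamma$ has rational coefficients with a tame denominator, $\sigma$ has tame coefficients, $h'$ takes values in $G'$, and $\pi_{G'}\circ h'$ is minor.

{\rm(ii)} Given any such factorization, let $W\subset G'$ be a tame normal subgroup of $G$. Let $\Phi$ be a function on $[0,1]^m\times\Nil$ with tame Lipschitz norm and with mean zero on every $W$-orbit. Then $\E_{u\in[L]^m}\Phi(u/L,\Gamma h(u))$ is small.
\end{LEM}

\begin{proof}
(i) Take $G'$ of least dimension for which everything but the last condition can be met. If that condition fails, then $\chi\circ h'=N(u)+s(u/L)$ as in \eqref{2.major}, for a tame horizontal character $\chi\ne0$ of $G'$. Choose a rational vector $Z$ in the Lie algebra of $G'$, of tame size and denominator, with $\chi(\exp Z)=1$. Then $h'=\exp(NZ)h''\exp(sZ)$ with $h''$ in $\ker\chi$, contrary to minimality.

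(ii) Suppose that the average is not small. The sequence $\Gamma\gamma(u)$ has a tame period. Split $[L]^m$ into residue classes, and these into tamely many equal cubes and a negligible remainder. On each cube $\Gamma\gamma(u)=\Gamma\gamma_0$ with $\gamma_0$ tame, and we may replace $u/L$ by a constant $z$. The function $g\mapsto\Phi(z,\Gamma\gamma_0g\sigma(z))$ has tame Lipschitz norm on the tame nilmanifold $(\gamma_0^{-1}\Gamma\gamma_0\cap G')\backslash G'$. It has mean zero since $W$ is normal, but on some cube its average along $h'$ is not small. The quantitative Leibman theorem (\cite[Theorems 2.9 and 8.6]{GTa}, for equal side lengths) says that in this situation $\pi_{G'}\circ h'$ is major on that cube. It is then major at length $L$, a contradiction.
\end{proof}

For a torus, part (ii) and (U) give Weyl's theorem. If $\PP\colon\Z\to\R^D$ is minor, then for some $c$
\begin{equation}\label{2.Weyl}
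\Big|\E_{u\in[L]}w(u/L,\PP(u))-\int_{[0,1]\times\T^D}w\Big|\le X^{-c}
\quad\text{whenever }\|w\|_{\rm Lip}\le X^c.
\end{equation}

Bilinear sums will be measured by the norm
\[
\|\Phi\|_L=\sup_{|a_u|,|b_v|\le1}\big|\E_{u,v\in[L]}a_ub_v\Phi(u,v)\big|.
\]
The commutator argument below goes back to Furstenberg and Weiss. Its use for bilinear sums is taken from \cite{MSTT}.

\begin{LEM}\label{2.FW}
Let $\Nil$ be tame of step $s\ge1$. Let $f$ have tame Lipschitz norm and satisfy $f(xz)=e(\zeta(z))f(x)$ for $z\in G_s$, where $\zeta\neq0$ is a tame character of $G_s/(\Gamma\cap G_s)$. Let $h\colon\Z^2\to G$ be a polynomial such that $\|f(\Gamma h)\|_L$ is not small. Then there is a tame horizontal character $\chi\ne0$ such that $\chi\circ h=\sum\theta_{ij}u^iv^j$ satisfies
\begin{equation}\label{2.coef}
\|\theta_{ij}\|\lesssim L^{-i-j}
\end{equation}
whenever $i,j\ge1$. If $s\ge2$, we can arrange that \eqref{2.coef} holds either for all $(i,j)$ with $i\ge1$, or for all $(i,j)$ with $j\ge1$.
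\end{LEM}

\begin{proof}
By two applications of Cauchy--Schwarz, the average over $[L]^4$ of $f\otimes\bar f\otimes\bar f\otimes f$ along
\[
\mathbf h=\big(h(u,v),h(u,v'),h(u',v),h(u',v')\big)
\]
is not small. Factor $\mathbf h$ as in \eqref{2.fact}, with $G'\subset G^4$. If a tame horizontal character of $G^4$ vanishes on $G'$, then its composition with $\mathbf h$ is major. For $s=1$, Lemma \ref{2.Fact}(ii) with $W=G'$ shows that $(\zeta,-\zeta,-\zeta,\zeta)$ vanishes on $G'$, and a tame multiple of $\zeta$ serves as $\chi$.

Let $s\ge2$, and suppose that $G'$ maps onto $(G/G_2)^3$ for each choice of three coordinates. Given $g_1,\dots,g_s\in G$, it then contains elements congruent modulo $G_2^4$ to $(g_1,1,1,*)$, to $(g_2,*,*,1)$, and to $(g_j,*,*,*)$ for $j\ge3$. Their iterated commutator is $([g_1,\dots,g_s],1,1,1)$. Hence $G'$ contains $W=G_s\times\{1\}^3$, contrary to Lemma \ref{2.Fact}(ii).

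So $G'$ is annihilated by a tame character $(\chi_1,\dots,\chi_4)\neq0$ with one component zero. Among the four corners of $\mathbf h$ there are two that share a variable, of which one carries $0$ and the other carries some $\chi\ne0$. The monomials containing the shared variable come from the latter corner alone. A tame multiple of $\chi$ is therefore as required.
\end{proof}

Finally, the inequalities of Markov and Remez (see \cite{BG}) give the following.

\begin{LEM}\label{2.Remez}
Let $\Theta\neq0$ be a real polynomial on a cube $V$ of side $\sigma$, and let $0<\rho<1$. The $\rho\sigma$-neighbourhood of $\{y\in V:|\Theta(y)|\le\rho\sup_V|\Theta|\}$ has measure $O(\rho^c\operatorname{vol}V)$. The constants depend only on the degree and the dimension.
\end{LEM}

\section{The estimate for polynomial phases}

In this section and the next,
\begin{equation}\label{3.I}
I=(X,X+H],\qquad H=X^{3/5+\varepsilon+o(1)},
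\end{equation}
with $H$ an integer and $0<\varepsilon\le1/10$ fixed. Our aim here is the following proposition. Its proof follows the plan of \cite{MS,MSTT}, and the use of \cite{GM} to reach $3/5$ is as in \cite{MPPTW}.

\begin{PROP}\label{3.MP}
For every real polynomial $\phi$, the sum $H^{-1}\sum_{n\in I}\mu(n)e(\phi(n))$ is small.
\end{PROP}

With $z=(3X)^{1/10}$, Heath-Brown's identity states that
\[
\mu=\sum_{j=1}^{10}(-1)^{j-1}\binom{10}j\,1^{*(j-1)}*(\mu1_{[z]})^{*j}\quad\text{on }[3X].
\]
Insert a smooth dyadic partition of unity $\sum_NV(n/N)=1$ in each variable. On $(X/2,3X]$ this writes $\mu$ as a combination, with bounded coefficients, of tamely many \emph{pieces} $a_1*\dots*a_k$, $k\le19$. Here $a_i(n)$ is $V(n/N_i)$ or $V(n/N_i)\mu(n)1_{[z]}(n)$, and $N_1\cdots N_k\asymp X$. Write $N_i=(N_1\cdots N_k)^{\alpha_i}$ with $\alpha_1\ge\alpha_2\ge\cdots$. Factors with $\alpha_i\geq1/5$ are of the first, smooth, kind. We assign to each piece the first of the following types that applies:
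\begin{itemize}
\item type I: $\alpha_1\ge2/5$;
\item type $\mathrm I_2$: $\alpha_1+\alpha_2>3/5$, so that $\alpha_2>1/5$;
\item type II: some sum of the $\alpha_i$ lies in $[2/5,3/5]$.
\end{itemize}
One of them does apply. For if $\alpha_1+\alpha_2<2/5$, then the later partial sums increase by steps less than $1/5$.

The next lemma is \cite[Theorem 4.2(i), (iii), (iv)]{MSTT}. The other alternative in that theorem would be $H\lesssim X^{3/5}$ in each of the three cases.

\begin{LEM}\label{3.MSTT}
Let $a$ be a piece and $\phi$ a real polynomial such that $H^{-1}\sum_{n\in I}a(n)e(\phi(n))$ is not small. If $a$ has type $\rm I$ or $\rm I_2$, then $\phi$ is major on $I$. In all cases there are a moderate $\theta\in\R$ and a tame $q$ such that $e(\phi(n))n^{-i\theta}$ has tame total variation on each residue class modulo $q$ in $I$.
\end{LEM}

\begin{LEM}\label{3.QRH}
For a Dirichlet character $\chi$ of tame modulus, and moderate $t$ and $N\geq1$,
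\[
\sum_{n\le N}\mu(n)\chi(n)n^{it}\lesssim N^{9/10},\qquad
\sum_{n\le N}\chi(n)n^{it}\lesssim N^{9/10}+\frac N{1+|t|}.
\]
\end{LEM}

\begin{proof}
By \cite{OAI}, $L(s,\chi)\ne0$ for $\operatorname{Re}s>7/8$. Let $q$ be the modulus. The Borel--Carath\'eodory and three circles theorems then give $L(s,\chi)^{\pm1}\ll_\eta(q(2+|s|))^\eta$ for every $\eta>0$, in the region $\operatorname{Re}s\ge0.89$, $|s-1|\ge0.01$. Apply Perron's formula, taking the residue at the possible pole in the second sum.
\end{proof}

We also need three large value estimates: the mean value theorem, Huxley's bound \cite[Chapter 9]{IK}, and the bound of Guth and Maynard \cite[Theorem 1.1]{GM}. Suppose that $b_n\lesssim1$ and $N=X^{\beta+o(1)}$, and that $|\sum_{n\asymp N}b_nn^{it}|\ge N^{1-v+o(1)}$ at $X^{\varrho+o(1)}$ points $|t|\le X^\tau$ which are $1$-separated. These estimates say that $\varrho\le\max(2\beta v,\min(\varrho_1,\varrho_2,\varrho_3))$, where
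\begin{equation}\label{3.LV}
\begin{gathered}
\varrho_1=\tau+\beta(2v-1),\qquad\varrho_2=\tau+\beta(6v-2),\\
\varrho_3=\max\big(\beta(4v-\tfrac25),\ \tau+\beta(4v-\tfrac85)\big).
\end{gathered}
\end{equation}

\begin{proof}[Proof of Proposition \ref{3.MP}]
Suppose that the sum is not small. Apply Lemma \ref{3.MSTT} and sum by parts. Then remove the common factor of the residue class and its modulus, and expand in characters. After changing $X$ and $H$ by tame factors, we find that
\[
\Sigma=H^{-1}\sum_nw(n)\mu(n)\chi(n)n^{i\theta}
\]
is not small, where $w=1_I$, $\theta$ is moderate and $\chi$ has tame modulus. At a small cost we smooth $w$ at scale $HX^{-\varepsilon/4}$. Put $\tau=2/5-\varepsilon/2$. Then $w(n)=\int\widetilde w(t)n^{-it}\,dt$, where $\widetilde w\ll H/X$ and the range $|t|>X^\tau$ is negligible.

Define $w_1$ by inserting in this integral the factor $\psi((t-\theta)X^{-1/20})$, where $\psi$ is a fixed smooth bump equal to $1$ on $[-1,1]$. As a function of $\log n$, $w_1$ is the convolution of $w$ with a kernel decaying rapidly at scale $X^{-1/20}$. So it is negligible outside $(X/2,3X]$, and by Lemma \ref{3.QRH} it contributes $\lesssim X^{-1+1/20+9/10}$ to $\Sigma$. In the sum weighted by $w-w_1$ we replace $\mu$ by its pieces.

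Consider a piece of type I. If $|\theta|\le2X^\tau$, Poisson summation shows that $\sum_nV(n/N_1)\chi(n)n^{i(\theta-t)}$ is negligible for $X^{1/20}\le|\theta-t|\le3X^\tau$, since $N_1\gg X^{2/5}$. If $|\theta|=X^{\gamma+o(1)}>2X^\tau$, then $w_1$ is negligible. With $j=\lfloor\gamma\rfloor+1$, the number $|\theta|X^{-j}$ is small while $|\theta|X^{-j}H^j$ is not tame. So a Taylor polynomial of high degree for $(\theta/2\pi)\log n$ is minor on $I$. Expanding $\chi$ in additive characters, we see from Lemma \ref{3.MSTT} that the contribution is again small.

For any other piece put $A_i(t)=\sum_na_i(n)\chi(n)n^{i(\theta-t)}$. It suffices to prove that
\[
X^{-1}\int_{|t|\le X^\tau,\ |t-\theta|\ge X^{1/20}}|A_1(t)\cdots A_k(t)|\,dt
\]
is small. Points where the product is below $X^{1/2}$ may be ignored. Replace the $\alpha_i$ by their limits. By dyadic splitting we pass to a sum over $X^{\varrho+o(1)}$ points, $1$-separated, at which $|A_i|=N_i^{1-v_i+o(1)}$ for each $i$ with $\alpha_i>0$. Let $v=v_i$ be the least of these exponents. Then $v\le1/2$, and $v>0$ by Lemma \ref{3.QRH}. The product is $\lesssim X^{1-v}$, so we need $\varrho<v$.

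Since $0<\alpha_i\le2/5$, some power of $A_i$ has length $X^{\beta+o(1)}$ with $1/4\le\beta<1/2$. Apply \eqref{3.LV} to this power. We have $2\beta v<v$. As $\tau<2/5$, we also have
\begin{align*}
\varrho_1&<\tfrac3{20}+\tfrac v2\le v&&\text{if }v\ge\tfrac3{10},\\
\varrho_2&<\tfrac{3v}2-\tfrac1{10}\le v&&\text{if }v\le\tfrac15,\\
\varrho_1&<\tfrac1{15}+\tfrac{2v}3\le v&&\text{if }\tfrac15\le v\le\tfrac3{10},\ \beta\ge\tfrac13,\\
\varrho_3&\le\max(\tfrac{4v}3-\tfrac2{15},\ \tau+v-\tfrac25)<v&&\text{if }\tfrac15\le v\le\tfrac3{10},\ \beta\le\tfrac13.
\end{align*}
Thus $\Sigma$ is small, a contradiction.
\end{proof}

\section{Grids in short intervals}

A \emph{grid} of length $L$ is a polynomial $x\in\Z[u,v]$ of degree at most $2$ with $x-X\ll H$ on $[0,L]^2$. Its \emph{lines} are the polynomials $x(\cdot,v_0)$ and $x(u_0,\cdot)$ with $u_0,v_0\in[L]$. A \emph{system} is a measure $\nu$ of tame total mass on the grids of one length $L$. Choosing a line of each grid uniformly gives a measure on lines. A polynomial $\PP$ is \emph{minor along $\nu$} if, for every tame $R$, the lines $x$ with $\hgt_L(\PP\circ x)\le R$ have small measure. By (U) this then holds with $R=X^c$ for some $c$.

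We now bound M\"obius sums by bilinear sums over grids. The use of progressions along a hyperbola for type $\mathrm I_2$ comes from \cite[\S8]{MSTT}.

\begin{LEM}\label{4.Grids}
There is a system $\nu$ of length $L=\lfloor X^{\varepsilon/4}\rfloor$ with the following properties.

{\rm(i)} If $F$ is a tame function supported in $I$ and $H^{-1}\sum_n\mu(n)F(n)$ is not small, then $\int\|F\circ x\|_L\,d\nu(x)$ is not small.

{\rm(ii)} Every polynomial that is minor on $I$ is minor along $\nu$.
\end{LEM}

\begin{proof}
We construct a system for each piece, and add these systems.

A piece of type II gives a sum $\sum b_mb'_nF(mn)$ with tame coefficients, where $m\asymp M$, $n\asymp N$ and $M,N\ll X^{3/5}$. Give mass $1/H$ to each pair with $m\asymp M$, $n\asymp N$ and $mn-X\ll H$, the constants being generous. Spread this mass evenly over the grids
\[
(m+au)(n+bv),\qquad a\in[H/(NL)],\quad b\in[H/(ML)].
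\]
The total mass is tame by the divisor bound. For all $a,b,u,v$ the shifted pairs cover the support of the sum, so averaging gives (i) for this piece. For type I, with $n$ the smooth variable, we use the grids $m(n+b(u+v))$ in the same way. The smooth weight varies by $O(H/X)$ on each of them. In both cases the lines are linear, with leading coefficient $a(n+bv_0)$, $b(m+au_0)$ or $mb$. By the divisor bound each value of this coefficient has measure $\lesssim L/H$.

For type $\mathrm I_2$ we sum over $lmn$, with smooth weights on $m\asymp M$ and $n\asymp N$, and with $l\asymp A$. Here $X^{1/5}\ll M\le N$ and $MN\gg X^{3/5}$. Put $\Delta=(H/X)^{1/2}$, and cut the range of $m$ into intervals $J=(m_J,m_J+\Delta M]$. For given $l$ and $J$ let
\[
s=\frac X{lm_J^2},\qquad\Pi=\{(q,a)\in\R^2:|q|\le\Delta M,\ |a+sq|\le\Delta^2N\}.
\]
Let $\mathcal S$ be the set of integer points in $(m_J,X/(lm_J))+C\Pi$, and let $\mathcal D=\Z^2\cap L^{-1}\Pi$. By Taylor's formula $lmn-X\ll H$ on $\mathcal S+2\Pi$. Moreover, if $C$ is large, every translate of $\mathcal S$ by an integer point of $2\Pi$ contains all $(m,n)$ with $m\in J$ and $lmn\in I$. Give mass $1/(H|\mathcal D|)$ to each grid
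\[
l\,(m+q(u+v))(n+a(u+v)),\qquad(m,n)\in\mathcal S,\quad(q,a)\in\mathcal D.
\]
As before, the total mass is tame and (i) holds for this piece. The lines have leading coefficient $lqa$.

Covering $\mathcal S$ by translates of $(2L)^{-1}\Pi$ gives $|\mathcal S|\ll L^2|\mathcal D|$. Hence each quadruple $(l,J,q,a)$ has mass $O(L^2/H)$. Put $Q=\Delta M/L$ and $\kappa=\Delta^2N/L$. Then $1/Q$ and $1/(Q\kappa)$ are small, and $AQ^2N/M\asymp H/L^2$. For a given $l$ the slopes $s$ are $\gg\kappa/Q$ apart, so a triple $(l,q,a)$ with $q\ne0$ occurs with $O(Q/|q|)$ intervals $J$.

It follows that $(l,q)$, $q\neq 0$, occurs with $O(QN/M)$ pairs $(J,a)$. Indeed, if $\kappa\le1$ there are $O(|q|N/M)$ values of $a$, and if $\kappa>1$ there are $O(\kappa/\Delta)$ pairs in all. So each $q\ne0$ has mass $O(1/Q)$. Likewise $q=0$ has mass $O(1/Q+1/(Q\kappa))$. If $\delta$ is not small, the range $|q|\le\delta Q$ therefore has mass $O(\delta)$. Outside this range $a\ne0$, and each value of $lqa$ has mass $\lesssim L^2/H$.

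We have shown the following for every piece. Its lines have degree at most $\iota\in\{1,2\}$, and on any set of lines whose measure is not small, the coefficient $D\ll H/L^\iota$ of $u^\iota$ takes $\gtrsim H/L^\iota$ values.

Suppose now that $\PP$ is not minor along $\nu$. By pigeonholing there are a piece, a tame $\xi\ne0$, and such a set of lines, on which the $j$-th coefficient of $\xi\cdot\PP\circ x$ is $\lesssim L^{-j}$ modulo $1$ for all $j\ge1$. Write $\xi\cdot\PP(n)=\sum\phi_j(n-X)^j$. Assume inductively that $\|r\phi_j\|\lesssim H^{-j}$ for all $j>k$, where $k\geq1$ and $r$ is tame. The coefficient of $u^{\iota k}$ in $(x-X)^j$ is an integer of size $O(H^jL^{-\iota k})$. It equals $D^k$ for $j=k$ and vanishes for $j<k$. Hence $\|r\phi_kD^k\|\lesssim L^{-\iota k}$, and Lemma \ref{2.Vin} gives $\|r'r\phi_k\|\lesssim H^{-k}$ with $r'$ tame. By downward induction $\PP$ is major on $I$. This proves (ii).
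\end{proof}

For positive integers $a,b,M$ and tame $\Phi$, shifting the variables gives
\begin{equation}\label{4.shift}
\|\Phi\|_L\le\E_{u_0,v_0\in[L]}\|\Phi(u_0+a\,\cdot,v_0+b\,\cdot)\|_M+O\big((a+b)ML^{-1}\sup|\Phi|\big).
\end{equation}
We use this to make a polynomial linear on every grid, while keeping it minor.

\begin{LEM}\label{4.Lin}
Let $\p\colon\Z\to\R^d$ and $\PP$ be minor on $I$. There is a system $\nu$, of some length $L$, which satisfies Lemma \ref{4.Grids}{\rm(i)}, along which $\p$ and $\PP$ are minor, and each of whose grids satisfies
\begin{equation}\label{4.lin}
\p(x(u,v))\equiv\beta u+\beta'v+E(u/L,v/L)\pmod{\Z^d[u,v]}.
\end{equation}
Here $\beta,\beta'\in\R^d$ and the polynomial $E$ depend on $x$, and $E$ has bounded coefficients.
\end{LEM}

\begin{proof}
Start from Lemma \ref{4.Grids}. Suppose that we have such a system, except that $\beta u+\beta'v$ is replaced by a polynomial of degree at most $j$, where $j\ge2$. We lower $j$ by one. Let $\vartheta$ be the vector of coefficients of degree $j$. Put $M=\lfloor X^\lambda\rfloor$ and $A=\lfloor L/M^2\rfloor$, with a fixed $\lambda>0$ to be chosen. Let $w\ge0$ be a smooth function on the torus, equal to $1$ for $\|z\|\le M^{-j}$ and to $0$ for $\|z\|\ge2M^{-j}$, with $\sum|\widehat w|\ll1$.

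We use Vinogradov's theorem that $\min_{b\in[B]}\|\gamma b^j\|\ll B^{-c}$ uniformly in $\gamma\in\R$ (see \cite{Bak}). Applied to one coordinate at a time, it gives $B=M^{O(1)}$ such that every integer $b$ has a multiple $a=bb'$, $b'\in[B]$, with $\|\vartheta a^j\|\le M^{-j}$. Hence
\begin{equation}\label{4.rec}
\E_{a\in[A]}w(\vartheta a^j)\gg B^{-2}=M^{-O(1)}.
\end{equation}
Choose $a\in[A]$ with probability proportional to $w(\vartheta a^j)$, and $u_0,v_0\in[L]$ uniformly. The grids $x(u_0+au,v_0+av)$ form a system of length $M$, for which $j$ has dropped. Property (i) persists by \eqref{4.shift}.

It remains to see that $\PP$, and likewise $\p$, stays minor. Up to a small error in total variation, a new line is $x(u_0+au)$, where $x(\cdot)$ is a uniformly chosen line of the old grid, independent of $u_0$ and $a$. We may assume that $\hgt_L(\PP\circ x)\ge X^c$. Let $\phi=\xi\cdot\PP\circ x$ with $\xi\ne0$ tame. On the new line its linear coefficient is $a\phi'(u_0)$.

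By Lemma \ref{2.Vin}, applied to tame multiples of $\phi'$, and by (U), the polynomial $a\mapsto\phi'(u_0)a$ has $\hgt_L\ge X^{c_1}$ for all but a small proportion of $u_0$. Here $c_1$ does not depend on $\lambda$. Take such a $u_0$, and let $\lambda<c_1/10$. For $1\le r\le M$ and any integer vector $k$, the polynomial $k\cdot\vartheta a^j+r\phi'(u_0)a$ has $\hgt_A\ge X^{c_1/2}$, since $j\ge2$. So its exponential has mean $O(X^{-c_2})$ on $[A]$, with $c_2$ independent of $\lambda$.

Expanding $w$ and using \eqref{4.rec}, we obtain $\E_a\,e(ra\phi'(u_0))\ll M^{-2}$ for our random $a$, if $\lambda$ is small enough. By the Erd\H os--Tur\'an inequality, $\|a\phi'(u_0)\|\le R/M$ has probability $O(R/M)$. Summing over $|\xi|\le R$, with $R$ tame, completes the proof.
\end{proof}

\section{Smooth maps of large amplitude}

Write points of $\R^{1+d}$ as $y=(y_0,t)$. A map $g\colon\R^{1+d}\to G$ is \emph{regular} if there is a constant $C$ such that, for every fixed $j\geq0$, $\log g$ is of class $C^j$ and its derivatives of order $j$ are at most $X^C$ at all tame points. It is essential that $C$ does not depend on $j$. Polynomials with moderate coefficients are regular. Regularity is preserved by products, inverses and polynomial substitutions with tame coefficients. On a ball of small radius about a tame point, a regular map is within distance $1/X$ of a Taylor polynomial of fixed degree.

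A \emph{datum} consists of the following objects:
\begin{itemize}
\item an interval \eqref{3.I}, where now $\varepsilon>0$ is any fixed number and $H\le X$;
\item a polynomial $\p\colon\Z\to\R^d$, $d\ge0$, and a bounded function $\omega$ on $\Z$ with tame period;
\item a tame nilmanifold $\Nil$ and a regular map $g\colon\R^{1+d}\to G$;
\item a box $U\subset[0,1]\times\R^d$ with tame vertices, and a function $f$ on $\R^{1+d}\times\Nil$, with tame Lipschitz norm, that vanishes for $y\notin U$.
\end{itemize}
With $y(n,\ell)=((n-X)/H,\ \p(n)+\ell)$ we put
\begin{equation}\label{5.F}
F(n)=\omega(n)\sum_{\ell\in\Z^d}f\big(y(n,\ell),\Gamma g(y(n,\ell))\big),\qquad
S(f)=\frac1H\sum_n\mu(n)F(n).
\end{equation}
We may always reduce the coefficients of $\p$ modulo $1$. This section proves the following result.

\begin{PROP}\label{5.MP}
For every datum, $S(f)$ is small.
\end{PROP}

Suppose that there is a counterexample. Among all counterexamples we minimize first $d$ and then $\dim G$. By a partition of unity in $y_0$ we can pass to an interval with any smaller positive $\varepsilon$, and then replace $\log g$ by a Taylor polynomial in $y_0$. So we may restrict to counterexamples in which $\varepsilon\le1/10$ and $g$ is a polynomial in $y_0$.

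Let $\Xi$ be the set of tame horizontal characters $\chi$ for which
\begin{equation}\label{5.Xi}
\chi\circ g=Q+R,
\end{equation}
with $Q$ a polynomial with moderate coefficients and $R$ of tame Lipschitz norm on $U$. Among the remaining counterexamples we maximize the number $m$ of linearly independent elements of $\Xi$. Let $\Lambda$ be the lattice of all horizontal characters in their rational span. It has a tame basis $\bchi=(\chi_1,\dots,\chi_m)$, and by Cramer's rule $\Xi$ consists of the characters $r\cdot\bchi$ with $r\in\Z^m$ tame.

We shall need an auxiliary nilmanifold. Given a polynomial $Q\colon\R^{1+d}\to\R^{m'}$, let $W$ be the space of polynomial maps $\R^d\to\R^{m'}$ of degree at most $\deg Q$. Let $G_*=\R^d\times W$, with the law
\[
(s,\varpi)(s',\varpi')=(s+s',\ \varpi+\varpi'(\cdot+s)).
\]
This is a fixed nilpotent group, and the pairs with integer coefficients form a lattice $\Gamma_*$. For tame $r\in\Z^{m'}$, and $w$ on $\R^d$ with tame support and Lipschitz norm, the function
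\[
\Phi_{w,r}(\Gamma_*(s,\varpi))=\sum_{\ell\in\Z^d}w(\ell+s)\,e(r\cdot\varpi(\ell))
\]
is well defined and has tame Lipschitz norm. The polynomial sequence
\[
h(n)=\big(\p(n),\ Q((n-X)/H,\p(n)+\cdot)\big)
\]
satisfies
\begin{equation}\label{5.Phi}
\Phi_{w,r}(\Gamma_*h(n))=\sum_\ell w(\p(n)+\ell)\,e\big(r\cdot Q(y(n,\ell))\big).
\end{equation}

\begin{LEM}\label{5.Red}
The polynomial $\p$ is minor on $I$. The group $G$ has step $s\ge1$, and we may assume that $f(y,xz)=e(\zeta(z))f(y,x)$ for $z\in G_s$, with $\zeta\ne0$ tame. If $s=1$, then $\Xi=\{0\}$.
\end{LEM}

\begin{proof}
Suppose that $\p$ is major. After a tame unimodular change of the variable $t$, we have $rp_d(n)=N(n)+s_0(y_0)$ as in \eqref{2.major}, with $r\geq 1$ tame. Then $t_d=(s_0(y_0)+k)/r$, where $k=N(n)+r\ell_d$ is a tame integer on the support of $f$. Fix $k$ by pigeonholing, and put the condition $N(n)\equiv k\bmod r$ into $\omega$. This gives a counterexample with smaller $d$.

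If $G$ is not trivial, approximate $f$ by its Fej\'er means along the torus $G_s/(\Gamma\cap G_s)$. One of tamely many frequencies $\zeta$ gives a counterexample with the same $g$ and $U$. If $\zeta=0$ we could pass to $G/G_s$. If $s=1$ we can replace $g$ by $\zeta\circ g$, so $\dim G=1$.

Suppose finally that $G$ is trivial, or that $s=1$ and $\Xi\ne\{0\}$. Then $F(n)=\omega(n)\sum_\ell f_1(y)e(Q(y))$, where $f_1$ has tame Lipschitz norm and $Q$ is a real polynomial with moderate coefficients. By \eqref{5.Phi}, with $w=f_1(y_0,\cdot)$, this $F$ also comes from a datum on $G_*$ with $d=0$. So $d=0$ by minimality, and $F(n)=\omega(n)f_1(y_0)e(Q(y_0))$. Expanding $\omega$ in additive characters and summing by parts, we contradict Proposition \ref{3.MP}.
\end{proof}

We first study the characters in $\Xi$. Write $\bchi\circ g=Q+R$ as in \eqref{5.Xi}, and form $G_*$ and $h$ from this $Q$. Factor $h=\gamma h'\sigma$ on $I$ by Lemma \ref{2.Fact}(i), with $h'$ in $G'\subset G_*$. Put $\PP=\pi_{G'}\circ h'$ and $W'=G'\cap W$.

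\begin{LEM}\label{5.Poly}
The subgroup $W'$ is normal in $G_*$. For tame $r\ne0$, every $\Phi_{w,r}$ has mean zero on all $W'$-orbits.
\end{LEM}

\begin{proof}
Since $\p$ is minor, $G'$ projects onto $\R^d$. So $G_*=G'W$, and both factors normalize $W'$. In particular $W'$ is a translation-invariant space of polynomials. Right multiplication by $\varpi'\in W'$ multiplies the $\ell$-th term of $\Phi_{w,r}$ by $e(r\cdot\varpi'(\ell+s))$. This is a nontrivial character of $W'$, unless $r\cdot\varpi'=0$ identically for all $\varpi'\in W'$. We assume the latter and derive a contradiction.

For $(s,\varpi)\in G'$, the polynomial $r\cdot\varpi$ now depends only on $s$. Put $B(s)=r\cdot\varpi(0)$. Exponentiating a rational linear section of the projection $G'\to\R^d$, we see that $B$ is a rational polynomial with tame coefficients and denominator. The group law gives $r\cdot\varpi(\ell)=B(\ell+s)-B(\ell)$ for all $(s,\varpi)\in G'$ and $\ell\in\R^d$. Write $\gamma=(s_1,\varpi_1)$ and $\sigma=(s_2,\varpi_2)$. Multiplying out $h=\gamma h'\sigma$, we get for $y=(y_0,t)=y(n,\ell)$
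\[
r\cdot Q(y)=\big[r\cdot\varpi_1(\ell)-B(\ell+s_1)\big]+\big[B(t-s_2)+r\cdot\varpi_2(t-s_2)\big].
\]
The second bracket is a polynomial in $y$ with tame coefficients. Subtract it from $r\cdot Q$, and call the difference $N(y)$. By the first bracket, $N(y(n,\ell))$ is a rational polynomial in $(n,\ell)$ with a tame denominator. With $\chi=r\cdot\bchi$, the regular function $R_1=\chi\circ g-N$ has tame Lipschitz norm on $U$.

Choose a rational $Z$, of tame size and denominator, with $\chi(\exp Z)=1$. Then $g=\exp(NZ)g'\exp(R_1Z)$, where $g'$ is regular with values in $\ker\chi$. The coset $\Gamma\exp(N(y(n,\ell))Z)$ depends only on $(n,\ell)$ modulo a tame $q$. By pigeonholing we keep one class $(n_0,\ell_0)$, on which it equals $\Gamma\gamma_0$ with $\gamma_0$ tame. There
\[
\Gamma g=\Gamma(\gamma_0g'\gamma_0^{-1})\,\gamma_0\exp(R_1Z).
\]
Absorb $\gamma_0\exp(R_1Z)$ into $f$ and the condition on $n$ into $\omega$. Replace $\p$ by $(\p+\ell_0)/q$ and $t$ by $t/q$. The result is a counterexample on $\ker\chi$ with the same $d$, contrary to minimality.
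\end{proof}

Next we show that, along all other characters, $g$ has large derivatives of high order. Let $|D^K\theta|$ be the largest absolute value of a partial derivative of $\theta$ of order $K$ in the variable $t$.

\begin{LEM}\label{5.Cut}
For each fixed $K\ge2$ there is $c_0>0$ with the following property. For every sufficiently small fixed $\eta>0$ there is a function $\psi\colon\R^{1+d}\to[0,1]$, with $\|\psi\|_{\rm Lip}\ll X^{2\eta}$, such that $S(\psi f)$ is not small and
\begin{equation}\label{5.large}
|D^K(\chi\circ g)(y)|\ge X^{c_0}\quad\text{whenever }\psi(y)\ne0\text{ and }\chi\notin\Xi\text{ is tame}.
\end{equation}
\end{LEM}

\begin{proof}
We consider only cubes that meet $U$. Call a cube \emph{$c$-flat} if its side lies in $[X^{-c},1]$, and $|D^K(\chi\circ g)|\le X^c$ on it for some horizontal $\chi\notin\Lambda$ with $|\chi|\le X^c$. We claim that, for some $c$, we have $|S(wf)|\le X^{-c}$ whenever $w$ is supported in a $c$-flat cube and $\|w\|_{\rm Lip}\le X^c$.

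Otherwise, by (U), there is a counterexample $wf$ supported in a cube $V$, whose side is not small, on which $D^K(\chi\circ g)$ is tame for some tame $\chi\notin\Lambda$. Subtract from $\chi\circ g$ its Taylor polynomial in $t$, of degree $K-1$, at the centre of $V$. The remainder and its $t$-gradient are tame on $V$. So is its derivative in $y_0$, by Markov's inequality, since it is a polynomial in $y_0$. Thus \eqref{5.Xi} holds for $\chi$ on $U\cap V$, contrary to the maximality of $m$. This proves the claim.

Put $c_0=c/2$ and $\delta=X^{-\eta}$, where $\eta<c/(d+3)$. Take a Lipschitz partition of unity by cubes of side $\delta$. Let $\psi_1$ be the sum of its members whose cubes are not $c$-flat. Since there are $\lesssim\delta^{-d-1}$ cubes, $S(f)-S(\psi_1f)$ is small.

Let $\mathcal E$ be the set of points in the non-flat cubes at which $|D^K(\chi\circ g)|<X^{c_0}$ for some $\chi\notin\Lambda$ with $|\chi|\le X^{\eta'}$, where $0<\eta'<c$. For each such cube and each such $\chi$, some derivative of order $K$ exceeds $X^c$ somewhere on the cube. That derivative is within $1$ of a polynomial of fixed degree there. By Lemma \ref{2.Remez} with $\rho=\delta$, the $\delta^2$-neighbourhood of $\mathcal E$ has small measure, provided that the fixed number $\eta'$ is small enough in terms of $\eta$.

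Let $\psi_2=\min(1,\delta^{-2}\operatorname{dist}(\cdot,\mathcal E))$. As $\p$ is minor, \eqref{2.Weyl} shows that $H^{-1}\sum_{n\in I}\sum_\ell(1-\psi_2(y(n,\ell)))$ is small when $\eta$ is small enough. Hence $\psi=\psi_1\psi_2$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{5.MP}]
Let $\nu$ be the system given by Lemma \ref{4.Lin} for $\p$ and $\PP$, and $L$ its length. Call a triple $(x,u_0,v_0)$, with $u_0,v_0\in[L]$, \emph{good} if $\p$ and $\PP$ have height at least $X^c$ on both lines of $x$ through $(u_0,v_0)$. For a suitable $c$ the other triples have small measure.

There is $c_1>0$ such that the following hold for all good triples. First, by \eqref{4.lin} and \eqref{2.Weyl},
\begin{equation}\label{5.E1}
\Big|\E_{a\in[L]}w(a/L,a\beta)-\int_{[0,1]\times\T^d}w\Big|\le X^{-c_1}\quad\text{if }\|w\|_{\rm Lip}\le X^{c_1}.
\end{equation}
Second, the sequence $a\mapsto h(x(u_0+a,v_0))$ inherits from $h$ a factorization as in Lemma \ref{2.Fact}(i). So Lemmas \ref{2.Fact}(ii) and \ref{5.Poly}, with \eqref{5.Phi} and (U), give
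\begin{equation}\label{5.E2}
\Big|\E_{a\in[L]}\sum_\ell w(a/L,t)\,e(r\cdot Q(y))\Big|\le X^{-c_1},\qquad y=(y_0,t)=y(x(u_0+a,v_0),\ell),
\end{equation}
if $0<|r|\le X^{c_1}$, $\|w\|_{\rm Lip}\le X^{c_1}$, and $w$ is supported in $|t|\le X^{c_1}$. The same estimates hold in the $v$-direction.

We now choose the parameters, in the following order. Let $M=\lfloor X^\lambda\rfloor$, with $\lambda>0$ fixed and sufficiently small in terms of $c_1$, $d$ and $L$. Fix $K\ge2$ with $M^K\ge X^{C+1}$, where $C$ is the regularity constant of $g$. Take $c_0$ from Lemma \ref{5.Cut}. Finally take $\eta$ and $\psi$ from that lemma, with $\eta$ so small that $\rho=X^{-3\eta}$ satisfies
\begin{equation}\label{5.rho}
\rho\ge1/M,\qquad\rho^{K+1}\ge X^{-c_0/2}.
\end{equation}
Let $F_\psi$ be given by \eqref{5.F}, with $\psi f$ in place of $f$ and with $\omega=1$. Since $\omega\circ x$ has a tame period in each variable, Lemma \ref{4.Grids}(i) shows that $\int\|F_\psi\circ x\|_L\,d\nu$ is not small.

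\emph{Passage to short grids.} Discard the grids with no good triple. Put $\tau=\rho/M$, and for $a,b\in[L]$ let
\[
\mathbf a=(a_0,a')=\tau^{-1}(a/L,\langle a\beta\rangle),\qquad
\mathbf b=(b_0,b')=\tau^{-1}(b/L,\langle b\beta'\rangle),
\]
where $\langle\cdot\rangle$ is the representative modulo $\Z^d$ in $(-\frac12,\frac12]^d$. Let $\Omega$ be a fixed smooth probability density supported in $(0,1)^{1+d}$. Choose $a$ and $b$ independently, with probabilities proportional to $\Omega(\mathbf a)$ and $\Omega(\mathbf b)$. By \eqref{5.E1} the normalizing sums are $\asymp L\tau^{d+1}$. Also, $(\mathbf a,\mathbf b)$ has density $\Omega\otimes\Omega$, up to a small error, when tested against functions of Lipschitz norm $O(1/\rho)$. By \eqref{4.shift}, the integral of the expected value of
\[
\|F_\psi(x(u_0+a\,\cdot,\ v_0+b\,\cdot))\|_M
\]
over the good triples is not small.

Put $z_0=(u_0/L,v_0/L)$ and $\mathbf E(z)=((x(Lz)-X)/H,\ E(z))$. This polynomial has bounded coefficients. By \eqref{4.lin}, the points $y(x(u_0+au,v_0+bv),\ell)$ are the points $y^*+Y(u/M,v/M)$. Here $y^*$ runs over the points $y(x(u_0,v_0),\ell)$, and
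\[
Y(z,z')=\mathbf E\big(z_0+\rho(a_0z,b_0z')\big)-\mathbf E(z_0)+\big(0,\ \rho a'z+\rho b'z'\big)\ll\rho.
\]
Since $\rho X^{2\eta}$ is small, we may freeze the first argument of $\psi f$ at $y^*$. We may also replace $g$ by a Taylor polynomial $\widetilde g$ at $y^*$, of fixed degree at least $K$. Only tamely many $y^*$ contribute. Hence there are a good triple and a point $y^*$ with $\psi(y^*)\ne0$ for which the expectation over $a,b$ of
\[
\big\|f\big(y^*,\ \Gamma\widetilde g(y^*+Y(\cdot/M,\cdot/M))\big)\big\|_M
\]
is not small. In particular $\sup|f(y^*,\cdot)|$ is not small, so all points within $O(\rho)$ of $y^*$ lie in $U$.

By Lemma \ref{2.FW} and pigeonholing, there is one tame $\chi\ne0$ such that
\[
\theta(u,v)=\chi\circ\widetilde g\big(y^*+Y(u/M,v/M)\big)
\]
satisfies the conclusion of that lemma at length $M$, with a probability that is not small. We show that this is impossible.

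\emph{The case $\chi\notin\Xi$.} We have $\theta_{K-1,1}=M^{-K}\Theta(\mathbf a,\mathbf b)$, where $\Theta$ is a polynomial of fixed degree with coefficients $\lesssim X^C$. By the choice of $K$, $|\theta_{K-1,1}|<1/2$. So \eqref{2.coef} says that the real number $\Theta(\mathbf a,\mathbf b)$ is tame. On the other hand, setting $a_0=b_0=0$ in the polynomial $\Theta$ gives
\[
\frac{\rho^K}{(K-1)!}\,(a'\cdot\nabla_t)^{K-1}(b'\cdot\nabla_t)(\chi\circ g)(y^*).
\]
By \eqref{5.large} and \eqref{5.rho}, it follows that $\rho\sup|\Theta|\gg X^{c_0/2}$, the supremum being over the unit cube. Thus $(\mathbf a,\mathbf b)$ lies in the set where $|\Theta|\le\rho\sup|\Theta|$. By Lemma \ref{2.Remez} the $\rho$-neighbourhood of this set has small measure. So the event has small probability, a contradiction.

\emph{The case $\chi=r\cdot\bchi\in\Xi$.} By Lemma \ref{5.Red} we have $s\ge2$. By symmetry we may assume that \eqref{2.coef} holds whenever $i\ge1$. Then $\|\theta(1,0)-\theta(0,0)\|\lesssim1/M$. Put $y_a=y^*+Y(1/M,0)$. Since $R$ has tame Lipschitz norm on $U$, we obtain
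\begin{equation}\label{5.near}
\|r\cdot Q(y_a)-r\cdot Q(y^*)\|\lesssim1/M.
\end{equation}
Write $y^*=(y_0^*,t^*)$, and apply \eqref{5.E2} to $kr$, for $1\le k\le M$, with
\[
w(z,t)=\Omega\Big(\tau^{-1}\big(z,\ t-t^*-E(z_0+(z,0))+E(z_0)\big)\Big).
\]
In the sum over $\ell$ only $y=y_a$ survives, with weight $\Omega(\mathbf a)$. So for our random $a$,
\[
\E_a\,e(kr\cdot Q(y_a))\ll\tau^{-d-1}X^{-c_1}\le M^{-2}.
\]
By the Erd\H os--Tur\'an inequality, \eqref{5.near} has probability $\lesssim1/M$. This is again a contradiction, and the proposition follows.
\end{proof}

\section{Theorems \ref{1.MT} and \ref{1.MT2}}

It remains to express the orbits of \eqref{1.T} through regular maps.

\begin{LEM}\label{6.Red}
Let $\Nil$ and $C_0$ be fixed, and let $\varphi\colon\T^d\to G$ be regular. For any $\alpha$ there are $\alpha'\in\R^d$, a moderate $a\in G$ and a regular $B\colon\T^d\to G$ such that, for all $t_0$, $g_0$ and $|m|\le X^{C_0}$, the point $T^m(t_0,\Gamma g_0)$ is at a small distance from
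\begin{equation}\label{6.orbit}
\big(t_0+m\alpha',\ \Gamma g_0B(t_0)^{-1}a^mB(t_0+m\alpha')\big).
\end{equation}
\end{LEM}

\begin{proof}
Realize $G$ by unipotent upper triangular matrices. The product of the $|m|$ matrices $\varphi(t_0+j\alpha)^{\pm1}$ occurring in $T^m$ expands into a moderate number of terms, each containing boundedly many strictly triangular factors. So this product and its derivative in $\alpha$ are moderate. Hence, if $C_1$ is large, moving $\alpha$ by at most $X^{-C_1}$ moves $T^m(t_0,\Gamma g_0)$ by a small distance.

In this cube about $\alpha$, the condition $\|\xi\cdot\alpha'\|<cX^{-C_1}|\xi|^{-d-1}$ defines a set of relative measure $O(c|\xi|^{-d-1})$. We can therefore choose $\alpha'$ in the cube with
\[
\|\xi\cdot\alpha'\|\gg X^{-C_1}|\xi|^{-d-1}\qquad(0\ne\xi\in\Z^d).
\]
By Fourier expansion, every regular vector-valued $\psi$ on $\T^d$ then has the form $\psi=\widehat\psi(0)+b(\cdot+\alpha')-b$ with $b$ regular. Indeed, solving for $b$ costs a factor $X^{C_1}$ and a fixed number of derivatives.

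Suppose that $B(t)\varphi(t)B(t+\alpha')^{-1}=a\exp\psi(t)$, with $a$ moderate, $B$ and $\psi$ regular, and $\exp\psi\in G_j$. This holds for $j=1$ with $B=a=1$. Since $G_j$ is central modulo $G_{j+1}$, replacing $B$ by $\exp(b)B$ and $a$ by $a\exp\widehat\psi(0)$ gives the same with $j+1$. After finitely many steps $\varphi(t)=B(t)^{-1}aB(t+\alpha')$, and the product telescopes to \eqref{6.orbit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.MT}]
It suffices to prove the uniform statement for integers $X$ and $H$. If it fails, then for each $i$ there is an instance with $X\ge i$, $\|\log\varphi\|_{C^i}\le X$, $\|f\|_{\rm Lip}\le1$ and the coefficients of $P$ bounded by $X$, in which the sum in \eqref{1.Main} exceeds $HX^{-1/i}$ in absolute value. Along this sequence $\varphi$ is regular, and the sum divided by $H$ is not small. This remains so after we insert a suitable cutoff $w_0((n-X)/H)$, supported in $I$, with $\|w_0\|_{\rm Lip}$ tame.

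Write $x=(t_0,\Gamma g_0)$ with $g_0$ bounded, and apply Lemma \ref{6.Red}. Let $w$ be a fixed smooth function of compact support on $\R^d$ with $\sum_\ell w(t+\ell)=1$. Take $\omega=1$, the function $w_0(y_0)w(t)f(t,\cdot)$, and
\[
\p(n)=t_0+P(n)\alpha',\qquad g(y_0,t)=g_0B(t_0)^{-1}\exp\big(P(X+Hy_0)\log a\big)B(t).
\]
This is a datum, and its function $F(n)$ differs from $w_0((n-X)/H)f(T^{P(n)}x)$ by a small amount. This contradicts Proposition \ref{5.MP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.MT2}]
We argue in the same way, and by subdividing we may assume \eqref{3.I} with $\varepsilon\le1/10$. A product of functions of the form \eqref{5.F} again has this form. So we need only represent a factor $f(T^{\lfloor n^\gamma\rfloor}x)$ with $\gamma>1$ not an integer.

Let $P$ be a Taylor polynomial within $1/X$ of $n^\gamma$ on $I$. Its coefficient of degree $j=\lceil\gamma\rceil$ is $\asymp X^{\gamma-j}$. This is small, while $X^{\gamma-j}H^j\ge X^{\gamma-2j/5}$ is not tame. So $P$ is minor. By \eqref{2.Weyl}, the sum stays not small when we insert $\sum_{\ell'\in\Z}w_1(P(n)+\ell')$, for a suitable cutoff $w_1$ of tame Lipschitz norm supported in $[\delta,1-\delta]$, where $\delta$ is not small. With $t'=P(n)+\ell'$ in this support, we have $\lfloor n^\gamma\rfloor=P(n)-t'$.

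We may take $\alpha'$ bounded. Use the polynomial $(t_0+P(n)\alpha',P(n))$, with variables $(t,t')$. Then \eqref{6.orbit} becomes
\[
\Big(t-t'\alpha',\ \Gamma g_0B(t_0)^{-1}\exp\big((P(X+Hy_0)-t')\log a\big)B(t-t'\alpha')\Big).
\]
The group element here is a regular function of $(y_0,t,t')$, so Proposition \ref{5.MP} applies as before.
\end{proof}

\end{document}
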